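\documentclass[aps,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\cL{{\cal L}}
\def\fm{\mathfrak{m}}
\begin{document}

\title{Conservation Law for Genuine Weyl Symmetry in Gravity of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is determined when the current of local Weyl symmetry can be removed by a covariant choice of boundary terms. For a Weyl-invariant Lagrangian density, removal is always possible in odd dimensions, and in any dimension if a Weyl vector or a compensating scalar is present. The non-vanishing current of the St\"uckelberg photon in scalar-tensor gravity is of this kind. In even dimension $n\geq4$, removal is possible up to differential order $n-2$. This bound is sharp: gravity coupled to a dimensionless scalar with kinetic operator $\Box^{n/2}$ has a Weyl current that survives every covariant improvement. Within a broad class of polynomial theories, such a kinetic term is shown to be necessary and sufficient for the Weyl symmetry to be genuine.
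\end{abstract}

\maketitle

\section{Introduction}
A local symmetry is distinguished from a redundancy of description by the charges that it carries. For Weyl symmetry this distinction has proved delicate. Jackiw and Pi found that the Weyl current of scalar-tensor gravity (STG) vanishes, and called the symmetry `fake' \cite{JP}. The same holds for four-dimensional conformal gravity \cite{CF,ILP}. Oda extended the result to four-dimensional Lagrangians with at most second derivatives and no Weyl vector \cite{Oda}. Alonso-Serrano, Garay and Li\v{s}ka allowed any dimension and order, but used a background volume form, which restricts covariance to transverse diffeomorphisms \cite{AGL}.

On the other side, Shukla, Abhinav and Panigrahi coupled STG to a St\"uckelberg photon and obtained a non-vanishing current, concluding that the symmetry had become genuine \cite{SAP}. Non-vanishing currents also occur in Weyl geometry \cite{QQ,Ghil}, including in arbitrary dimension \cite{CGM}. However, the current of a local symmetry depends on the corner term chosen for the symplectic potential \cite{IW}, as is familiar for asymptotic Weyl charges in three dimensions \cite{CDRZ}. The question that refers to the theory itself is whether {\it some} covariant choice removes the current. To our knowledge, this has not been decided in general, and no theory was known in which every choice fails.

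We obtain three results. (A) A Weyl-invariant Lagrangian density has a removable current if the dimension $n$ is odd, if its differential order is at most $n-2$, or if a Weyl vector or a compensator is present. (B) In every even dimension $n\geq4$, there are theories of order $n-1$ whose Weyl current cannot be removed. For $n=4$, an example is conformal gravity coupled to the fourth-order scalar of Refs. \cite{FT,Riegert}. (C) Among the polynomial theories defined in Section IV, the symmetry is genuine exactly when a dimensionless scalar has the kinetic operator $\Box^{n/2}$.

This operator is known to be exceptional in conformal geometry. It is not `strongly invariant' \cite{ES2,Gover}, and its factor $\partial^\mu\Box^{n/2-1}$ is not conformally covariant \cite{ES1,BG}. The latter fact underlies (B). The main tool for (A) and (C) is a Weyl-invariant local inverse of the gradient, constructed below.

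Section II defines the Weyl current and examines the massive photon. Section III establishes (A). The genuine theories are constructed in Section IV, where their four-dimensional charge is computed and the converse (C) is proved.

\section{Weyl Current: The Massive Photon Theory}
We work locally, in $n\geq3$ dimensions, with signature $(-+\cdots+)$. The fields $\Phi$ are the metric, bosonic tensors $\psi$ of dimensions $\Delta$, and possibly a Weyl vector $a_\mu$. They transform as
\be
g_{\mu\nu}\rightarrow e^{2\sigma}g_{\mu\nu},\qquad \psi\rightarrow e^{-\Delta\sigma}\psi,\qquad a_\mu\rightarrow a_\mu-\partial_\mu\sigma,
\ee
where $\psi$ is referred to an orthonormal frame. An expression is called {\it covariant} if it depends smoothly on finitely many derivatives of its arguments, involves no background structure, and commutes with local diffeomorphisms preserving the orientation and time orientation. It must be defined on every configuration on which the Lagrangian is. The Lagrangian $\cL$ is a covariant density with $\delta_\sigma\cL=\partial_\mu X^\mu$. We call it {\it strictly invariant} if $\delta_\sigma\cL=0$. Its {\it order} is the largest number of derivatives acting on a single field, the metric included.

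The equations of motion $E=0$ and a symplectic potential $\Theta^\mu$ follow from
\be
\delta\cL=E\cdot\delta\Phi+\partial_\mu\Theta^\mu(\delta).\label{var}
\ee
For commuting variations, $\omega^\mu(\delta_1,\delta_2)=\delta_1\Theta^\mu(\delta_2)-\delta_2\Theta^\mu(\delta_1)$ obeys \cite{IW}
\be
\partial_\mu\omega^\mu(\delta_1,\delta_2)=\delta_2E\cdot\delta_1\Phi-\delta_1E\cdot\delta_2\Phi,\qquad
\delta_1\omega^\mu(\delta_2,\delta_3)+{\rm cyclic}=0.\label{omega}
\ee
We admit as a symplectic current {\it any} covariant, antisymmetric, bilinear solution of Eqs. (\ref{omega}). This includes all changes of $\cL$ by a divergence, and all covariant corner terms $\Theta^\mu\rightarrow\Theta^\mu+\partial_\nu Y^{[\mu\nu]}$. The Weyl current is
\be
j^\mu_\sigma(\delta)=\omega^\mu(\delta_\sigma,\delta).\label{j}
\ee
It is conserved on-shell, that is, when $\Phi$ solves the field equations and $\delta\Phi$ solves their linearization. Its flux through a region is the infinitesimal Weyl charge of that region. If $\delta_\sigma\Theta^\mu(\delta)=\delta X^\mu$, then $j^\mu_\sigma=-\delta J^\mu_\sigma$, where $J^\mu_\sigma=\Theta^\mu(\delta_\sigma)-X^\mu$ is the Noether current used in Refs. \cite{JP,SAP}.

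We call the Weyl symmetry {\it fake} if, for some symplectic current, $j^\mu_\sigma$ vanishes on-shell for all $\sigma$. Otherwise it is {\it genuine}.

\subsection{Corner term for the St\"uckelberg photon}
Up to a divergence and sign conventions, the four-dimensional Lagrangian of Ref. \cite{SAP} is
\be
\cL=\frac{1}{12\kappa}\sqrt{-\hat g}\,R(\hat g)-\sqrt{-g}\Big[\frac14F_{\mu\nu}F^{\mu\nu}+\frac{m^2}{2}\varphi^2\bar a_\mu\bar a^\mu\Big],
\ee
with $\hat g_{\mu\nu}=\varphi^2g_{\mu\nu}$, $\bar a_\mu=a_\mu-\partial_\mu\log\varphi$, and $\varphi>0$ of dimension one. It has the Weyl-invariant potential
\be
\Theta^\mu=\Theta^\mu_{\rm EH}(\hat g,\delta\hat g)+\sqrt{-g}\left(-F^{\mu\nu}\delta a_\nu+m^2\varphi\,\bar a^\mu\delta\varphi\right),
\ee
whose first term comes from the Einstein-Hilbert part. This reproduces the current of Ref. \cite{SAP},
\be
J^\mu_\sigma=\sqrt{-g}\left(F^{\mu\nu}\partial_\nu\sigma-m^2\varphi^2\bar a^\mu\sigma\right)=\partial_\nu\left(\sqrt{-g}\,\sigma F^{\mu\nu}\right)+\sigma E^\mu,
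\ee
where $E^\mu=0$ is the equation of $a_\mu$. Now add the Weyl-invariant corner term $\partial_\nu(\sqrt{-g}F^{\mu\nu}\delta\varphi/\varphi)$ to $\Theta^\mu$. Since $\delta_\sigma\varphi=-\sigma\varphi$, only $\sigma E^\mu$ remains. The symmetry of this theory is therefore fake in the present sense, and a genuine one requires a different mechanism.

\section{Emergence of Fake Weyl Symmetry from an Invariant Primitive}
Let $\cL$ be strictly invariant and of order at most $N$. It need not be polynomial. Integration by parts in Eq. (\ref{var}) generally spoils Weyl invariance, and we seek a way to perform it that does not.

An {\it invariant primitive of order $N$} assigns to each one-form $B$ and point $x$ the Taylor expansion $\Pi_xB$, through degree $N$, of a function vanishing at $x$. The assignment must be covariant, linear in $B$, unchanged by Weyl transformations of $\Phi$ at fixed $B$, and such that
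\be
\Pi_x(df)=f-f(x)\quad\mbox{through degree }N.\label{prim}
\ee
Suppose that one exists. For a scalar test function $f$, put
\be
\Lambda(f)=\frac{\delta}{\delta\Phi}\int d^nx\,f\cL,\qquad {\cal M}(B)(x)=\Lambda(\Pi_xB)(x).
\ee
The operator $\Lambda$ has order at most $N$ in $f$, so ${\cal M}$ is a well-defined differential operator on $B$. As $\Lambda(1)=E$, Eq. (\ref{prim}) gives ${\cal M}(df)=\Lambda(f)-fE$. Moving all derivatives off a compactly supported $B$ defines a unique, and hence covariant, $\Theta^\mu$ by
\be
\int d^nx\,B_\mu\Theta^\mu(\delta)=-\int d^nx\,{\cal M}(B)\cdot\delta\Phi.\label{Theta}
\ee
For $B=df$, this reads $\int f\,\partial_\mu\Theta^\mu=\int f(\delta\cL-E\cdot\delta\Phi)$, so Eq. (\ref{var}) holds. Further, $\int f\cL$ is Weyl-invariant for every $f$, and $\delta\Phi$ transforms without derivatives. Thus $\Lambda(f)\cdot\delta\Phi$ is invariant point by point. The same then holds for ${\cal M}(B)\cdot\delta\Phi$ and for $\Theta^\mu$.

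It remains to remove the Noether current. Noether's identity gives $E\cdot\delta_\sigma\Phi=-\partial_\mu(\sigma E^\mu)$, with $E^\mu\equiv0$ if there is no Weyl vector. Hence
\be
Z^\mu[\sigma]=\Theta^\mu(\delta_\sigma)-\sigma E^\mu
\ee
is identically conserved for every function $\sigma$. It is Weyl-invariant, because Weyl transformations commute. Following the idea of a connection on field space \cite{GR}, we use the invariant scalar $\varpi(\delta)=g^{\mu\nu}\delta g_{\mu\nu}/2n$, for which $\varpi(\delta_\sigma)=\sigma$, and set
\be
\Theta'^\mu(\delta)=\Theta^\mu(\delta)-Z^\mu[\varpi(\delta)].
\ee
This is again a covariant, Weyl-invariant potential, and $\Theta'^\mu(\delta_\sigma)=\sigma E^\mu$. Its Weyl current is
\be
j^\mu_\sigma=-\sigma\,\delta E^\mu,
\ee
which vanishes on-shell. An invariant primitive of order $N$ therefore makes the symmetry fake.

If there is a Weyl-invariant affine connection, the integral of $B$ along the geodesics leaving $x$ is an invariant primitive of every order. This is the classical use of a connection to define higher-order potentials \cite{Anderson}. A Weyl vector supplies one, by adding $\delta^\lambda_\mu a_\nu+\delta^\lambda_\nu a_\mu-g_{\mu\nu}a^\lambda$ to the Christoffel symbols. So does a compensator, meaning a scalar $\varphi>0$ with $\Delta\neq0$, through the metric $\varphi^{2/\Delta}g_{\mu\nu}$. We now construct a primitive from the metric alone.

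\subsection{Primitive from the light cone}
Fix $x$, and take normal coordinates $y^\mu$ centered there. We work with formal power series in $y$, and write $\fm^r$ for those with no terms of degree below $r$. The squared geodesic distance $\Gamma=\eta_{\mu\nu}y^\mu y^\nu$ satisfies
\be
\nabla^\mu\Gamma=2y^\mu,\qquad\nabla\Gamma\cdot\nabla\Gamma=4\Gamma,\qquad\Box\Gamma-2n\in\fm^2.
\ee
Let ${\cal Y}=\Box-\frac{n-2}{4(n-1)}R$ be the conformal wave operator, and consider Hadamard's ansatz \cite{Had} $W=U\Gamma^{1-n/2}$, with $U(x)=1$. The idea is to choose $\Pi_xB$ so that $B-d\Pi_xB$ is in the Lorenz gauge of the metric $W^{4/(n-2)}g_{\mu\nu}$, whose Riemannian analogue is used in the Yamabe problem \cite{LP}. Accordingly, define
\bea
{\cal H}U&=&\Gamma^{n/2}\,{\cal Y}W=\Gamma\,{\cal Y}U-(n-2)\nabla\Gamma\cdot\nabla U-\frac{n-2}{2}(\Box\Gamma-2n)U,\nonumber\\
{\cal C}B&=&\Gamma W^{-2}\nabla^\mu(W^2B_\mu)=\Gamma\,\nabla\cdot B-(n-2)\nabla\Gamma\cdot B+2\Gamma\,\nabla\log U\cdot B.\label{HC}
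\eea
The right-hand sides are ordinary power series, and lie in $\fm$. Both $U\mapsto{\cal H}U$ and $f\mapsto{\cal C}(df)$ equal
\be
{\cal D}=\Gamma\,\eta^{\mu\nu}\partial_\mu\partial_\nu-2(n-2)\,y^\mu\partial_\mu,
\ee
up to terms that raise the degree. Homogeneous polynomials of degree $r$ are spanned by the products $\Gamma^jH_l$, with $2j+l=r$ and $H_l$ a homogeneous solution of degree $l$ of the flat wave equation. On these,
\bea
{\cal D}(\Gamma^jH_l)&=&\left[2j(2j+2l+n-2)-2(n-2)(2j+l)\right]\Gamma^jH_l\nonumber\\
&=&2(j+l)(2j+2-n)\,\Gamma^jH_l.\label{eig}
\eea
Let $N$ be arbitrary for odd $n$, and $N=n-3$ for even $n$. No eigenvalue then vanishes for $1\leq r\leq N$. Solving degree by degree, we find a unique $U\in1+\fm$, and then a unique $\Pi_xB\in\fm$, both modulo $\fm^{N+1}$, such that
\be
{\cal H}U\in\fm^{N+1},\qquad{\cal C}(B-d\Pi_xB)\in\fm^{N+1}.\label{def}
\ee
The second condition does not involve the undetermined terms of $U$. The coefficients of $\Pi_xB$ are linear in the derivatives of $B$ at $x$, and polynomial in the curvature and its derivatives. Uniqueness implies covariance, as well as Eq. (\ref{prim}).

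To check Weyl invariance, let $g'=e^{2\sigma}g$. The two metrics have the same light cone, so each homogeneous term of $\Gamma'$ vanishes on $\Gamma=0$ and is divisible by $\Gamma$. Hence $\Gamma'=\lambda\Gamma$, for a series $\lambda$ with $\lambda(x)=e^{2\sigma(x)}$. It follows that
\be
W'=e^{(1-n/2)[\sigma(x)+\sigma(y)]}\,W
\ee
has the form $U'\Gamma'^{1-n/2}$, with $U'\in1+\fm$. By the Weyl covariance of ${\cal Y}$, the series ${\cal H}'U'$ is ${\cal H}U$ times an invertible series. Thus $U'$ solves the first of Eqs. (\ref{def}) for $g'$. The combination $\sqrt{-g}\,g^{\mu\nu}W^2$ changes only by a constant factor, so that ${\cal C}'B=\lambda e^{-2\sigma}{\cal C}B$. The second of Eqs. (\ref{def}) is therefore unchanged, and $\Pi'_x=\Pi_x$.

\subsection{One further order in even dimensions}
For even $n$, we have reached order $n-3$. Let $w(x,y)$ be the integral of $B$ along the geodesic from $x$ to $y$, and define the smooth two-point function
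\be
\pi(x,y)=w(x,y)+\big[\Pi_xB-w(x,\cdot)\big]_{\leq n-3}(y),
\ee
where the bracket denotes the Taylor polynomial in normal coordinates at $x$. It agrees with $\Pi_xB$ through degree $n-3$, and equals $f(y)-f(x)$ exactly when $B=df$. In any fixed chart, its change under a Weyl transformation is thus
\be
\pi'(x,y)-\pi(x,y)=t_{\mu_1\ldots\mu_{n-2}}(x)\,(y-x)^{\mu_1}\cdots(y-x)^{\mu_{n-2}}+O(|y-x|^{n-1}).
\ee
As $n-2$ is even, the leading term is symmetric under $x\leftrightarrow y$, to the accuracy shown. Therefore $\frac12[\pi(x,y)-\pi(y,x)]$ is an invariant primitive of order $n-2$. For $n=4$, this reflects the classical existence of a canonical potential for second-order Lagrangians \cite{Anderson}. Collecting the cases, we have proved the following.

\medskip
\noindent{\bf (A)} {\it The Weyl symmetry of a strictly invariant Lagrangian is fake if $n$ is odd, if its order is at most $n-2$, or if the theory has a Weyl vector or a compensator.}
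\medskip

In particular, no strictly invariant generalization of the massive photon theory of Section II is genuine, whatever its dimension or interactions, as long as it retains $a_\mu$ or $\varphi>0$.

\section{A Genuine Theory}
We now consider theories without a Weyl vector, whose matter consists of real scalars $\chi^i$ with $\Delta=0$ and tensors with $\Delta\geq1$. Either set may be empty. The scalar $\cL/\sqrt{-g}$ is a polynomial in the curvature, these tensors, and the covariant derivatives of the curvature and matter, with coefficients smooth in $\chi$. It need only be Weyl-invariant up to a divergence. We call the theory {\it polynomial} if, in addition:
\begin{enumerate}
\item[(i)] each matter field has $\Delta+s<n$, where the spin $s$ is the largest boost weight of its components;
\item[(ii)] the fields with $\Delta=1$ have rank at most two;
\item[(iii)] the purely metric part of $\cL$ contains no $\epsilon$ tensor.
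\end{enumerate}
Conformally coupled scalars ($\Delta=n/2-1$, $s=0$) and Yang-Mills potentials ($\Delta=s=1$) are allowed for every $n\geq4$.

Let $n=2k\geq4$. Invariance under constant rescalings implies that the equation of a field of dimension $\Delta$ has dimension $n-\Delta$, each derivative counting as one. Take $g=\eta$, $\chi=\chi_0$ constant, and all other fields zero. If only $\chi$ is varied, Lorentz invariance fixes its linearized equation to be
\be
\delta E_i=G_{ij}(\chi_0)\,\Box^k\delta\chi^j,\label{G}
\ee
with a symmetric matrix $G_{ij}$.

Theories with $G\neq0$ exist for every $k$. Indeed, there is a covariant operator $P=\Box^k+\cdots$, with coefficients polynomial in the curvature and its derivatives, such that $\sqrt{-g}\,Pu$ is strictly invariant when $u$ has $\Delta=0$ \cite{GJMS}. It is formally self-adjoint and annihilates constants \cite{GZ}. For any Weyl-invariant metric Lagrangian $\cL_{\rm grav}$ of the above type,
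\be
\cL=\cL_{\rm grav}+\frac12\sqrt{-g}\,\chi P\chi\label{model}
\ee
has $G=1$.

\subsection{Equations of motion}
Put $x^+=x^0+x^1$ and $\ell_\mu=\partial_\mu x^+$. Consider $g=\eta$ and arbitrary profiles $\chi^i(x^+)$, with all other fields zero. Every surviving term in the equation of a field of dimension $\Delta$ has $n-\Delta$ derivatives. It thus contains $n-\Delta$ factors of the null vector $\ell_\mu$, contracted with invariant tensors, and has boost weight $n-\Delta$. This exceeds the available spin, by (i) for matter and by $n>2$ for the metric. Hence {\it all} equations of motion hold.

Suppose that $G(\chi_0)\neq0$, and choose $e^i$ with $G_e=G_{ij}(\chi_0)e^ie^j\neq0$. By Weyl invariance,
\be
g_{\mu\nu}=e^{2\tau\sigma}\eta_{\mu\nu},\qquad\chi^i=\chi^i_0+(r+t\,x^+)\,e^i\label{family}
\ee
is then a family of exact solutions with parameters $(\tau,r,t)$, for any $\sigma$. The variation $\partial_\tau$ is $\delta_\sigma$.

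\subsection{Non-vanishing of the Weyl current}
Let $\omega^\mu$ be any symplectic current. On the background $(\eta,\chi_0)$, evaluate it on $\delta_1\chi=e$ and $\delta_2\chi=e\,v$, with $v(x)$ arbitrary. Poincar\'e covariance forces the result to be $\partial^\mu Q(\Box)v$, for a polynomial $Q$. Constant scalars are solutions, so $\delta_1E=0$. Eqs. (\ref{omega}) and (\ref{G}) then give $\Box Q(\Box)=G_e\Box^k$, or
\be
\omega^\mu(e,e\,v)=G_e\,\partial^\mu\Box^{k-1}v.\label{shift}
\ee
No freedom of improvement is left in this component.

On the region $\rho=x_\mu x^\mu>0$, let $\iota$ be the inversion $x^\mu\rightarrow x^\mu/\rho$, followed by the reflection of $x^{n-1}$. This involution preserves the orientation and time orientation, and $\iota^*\eta=e^{2\sigma}\eta$ with $\sigma=-\log\rho$. It exchanges the functions $x^+$ and $x^+/\rho$. From $\Box(x^+\rho^{-j})=-4j(k-j)\,x^+\rho^{-j-1}$, we get
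\be
\Box^{k-1}x^+=0,\qquad\Box^{k-1}\frac{x^+}{\rho}=C_k\frac{x^+}{\rho^k},\qquad C_k=(-4)^{k-1}[(k-1)!]^2.\label{inv}
\ee
In particular, $v\mapsto\partial^\mu\Box^{k-1}v$ does not commute with $\iota$.

Use this $\sigma$ in Eq. (\ref{family}), and set $r=t=0$. At $\tau=0$, Eqs. (\ref{shift}) and (\ref{inv}) give $\omega^\mu(\partial_r,\partial_t)=0$. At $\tau=1$, covariance makes $\omega^\mu(\partial_r,\partial_t)$ the pull-back under $\iota$ of the vector density (\ref{shift}), taken with $v=x^+/\rho$. The second of Eqs. (\ref{omega}) reads
\be
\partial_\tau\omega^\mu(\partial_r,\partial_t)=\partial_rj^\mu_\sigma(\partial_t)-\partial_tj^\mu_\sigma(\partial_r),
\ee
and its integral is therefore
\be
\int_0^1d\tau\left[\partial_rj^\mu_\sigma(\partial_t)-\partial_tj^\mu_\sigma(\partial_r)\right]_{r=t=0}=G_e\,C_k\,\rho^{2-n}\,\eta^{\mu\nu}\partial_\nu\left(x^+\rho^{k-1}\right).\label{sum}
\ee
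The right-hand side is non-zero, and is the same for every symplectic current. The left-hand side involves only exact solutions and variations tangent to them. It would vanish if $j^\mu_\sigma$ were zero on-shell, or even a total variation. This proves the following.

\medskip
\noindent{\bf (B)} {\it In even dimension $n\geq4$, a polynomial theory with $G_{ij}\not\equiv0$ has a genuine Weyl symmetry. For every symplectic current, its Weyl current is non-vanishing and non-integrable on-shell.}

\subsection{Conserved current in four dimensions}
For $n=4$, take $\cL_{\rm grav}$ to be a multiple of the squared Weyl tensor. Up to a divergence, Eq. (\ref{model}) becomes \cite{FT,Riegert}
\be
\cL=\cL_{\rm grav}+\sqrt{-g}\Big[\frac12(\Box\chi)^2-\Big(R^{\mu\nu}-\frac13Rg^{\mu\nu}\Big)\chi_\mu\chi_\nu\Big],
\ee
where $\chi_\mu=\partial_\mu\chi$, and similarly $\sigma_\mu=\partial_\mu\sigma$. Using $\delta_\sigma\Box\chi=-2\sigma\Box\chi+2\sigma^\mu\chi_\mu$ and $\delta_\sigma(R_{\mu\nu}-\frac13Rg_{\mu\nu})=-2\nabla_\mu\sigma_\nu+g_{\mu\nu}\Box\sigma$, one finds
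\be
X^\mu=\sqrt{-g}\left(2\chi^\mu\chi^\nu-g^{\mu\nu}\chi^\lambda\chi_\lambda\right)\sigma_\nu.
\ee
A second-order Lagrangian has exactly one potential of the form $T^\mu\cdot\delta\Phi+T^{\mu\nu}\cdot\partial_\nu\delta\Phi$ with $T^{\mu\nu}$ symmetric, because an identically conserved expression of this form is zero. The form is preserved by diffeomorphisms and Weyl transformations. Hence this potential is covariant, and $\delta_\sigma\Theta^\mu$ is the corresponding potential for $\partial_\mu X^\mu$. It is obtained from $\delta X^\mu$ by removing the antisymmetric coefficient of $\partial_\nu\delta\chi$ with a corner term:
\be
\delta_\sigma\Theta^\mu(\delta)=\delta X^\mu+2\,\partial_\nu\left[\sqrt{-g}\,(\sigma^\mu\chi^\nu-\sigma^\nu\chi^\mu)\,\delta\chi\right].
\ee
The Noether current $\Theta^\mu(\delta_\sigma)-X^\mu$ is identically conserved and has the same symmetric form, with $\sigma$ in place of $\delta\Phi$. It vanishes, in agreement with Ref. \cite{Oda}. Nevertheless, Eq. (\ref{j}) yields
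\be
j^\mu_\sigma=2\,\partial_\nu\left[\sqrt{-g}\,(\sigma^\mu\chi^\nu-\sigma^\nu\chi^\mu)\,\delta\chi\right],\qquad\partial_\mu j^\mu_\sigma=0.\label{charge}
\ee
As a check, inserting this into the left-hand side of Eq. (\ref{sum}) gives $-4\ell^\mu/\rho-8x^+x^\mu/\rho^2$, which is the right-hand side for $k=2$ and $G_e=1$. Thus a vanishing Noether current does not make a Weyl symmetry fake.

\subsection{A converse}
Consider any polynomial theory, and let $\psi$ denote all its matter fields, including $\chi$. Up to a divergence,
\be
\cL(g,\psi)=\cL(g,0)+\int_0^1dt\;\psi\cdot E_\psi(g,t\psi).
\ee
The last term is strictly invariant, since the field equations are Weyl-covariant. In the first term, only the part of dimension $n$ contributes to these equations. For odd $n$ there is no such part, by (iii), and (A) shows that the symmetry is fake.

For $n=2k$ we use Alexakis' theorem \cite{Alex} (see also Ref. \cite{BFL}). It states that a linear combination of complete metric contractions of the curvature and its derivatives, of dimension $n$ and with conformally invariant integral, is the sum of a pointwise conformal invariant, a multiple of the Euler density and a divergence. The hypothesis (tracelessness of $E$) and the conclusion are polynomial identities, and so do not depend on the signature. We may therefore take $\cL$ to be strictly invariant and of dimension $n$. We shall show that its order can be lowered to $n-2$ when $G\equiv0$.

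A monomial of order above $n-2$ contains a factor $\nabla^j\psi$, or $\nabla^{j-2}$ of the curvature, with $j\geq n-1$. This leaves room for at most one more factor, of dimension one. Since $g$ and $\epsilon$ have even rank, a field with $\Delta=1$ occurring in such a monomial has odd rank. By (ii), it is a vector $V^\alpha_\mu$. Commuting derivatives and using the Bianchi identities gives
\bea
\cL&=&\sqrt{-g}\,\Big[A_i\,\Box^k\chi^i+b\,\Box^{k-1}R+c_\alpha\Box^{k-1}\nabla\cdot V^\alpha+h^\mu\nabla_\mu\Box^{k-2}R\nonumber\\
&&\qquad\quad+\left(d_{ij}\nabla^\mu\chi^j+d'_{i\alpha}V^{\alpha\mu}\right)\nabla_\mu\Box^{k-1}\chi^i\Big]+\cL'.\label{top}
\eea
Here $\cL'$ has order at most $n-2$, the coefficients are functions of $\chi$, and $h^\mu$ is linear in $\nabla^\mu\chi^j$ and $V^{\alpha\mu}$. No $\epsilon$ term is displayed because, with commuting derivatives, these monomials offer at most three indices that can be antisymmetrized.

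First, subtract from $\cL$ the density
\be
\frac12\sqrt{-g}\left[A_iP\chi^i-\chi^iPA_i+P(A_i\chi^i)\right].
\ee
It is strictly invariant, and it is a divergence because $P$ is self-adjoint with $P1=0$. Its coefficient of $\Box^k\chi^i$ is $A_i$. We may thus assume $A_i\equiv0$.

Next, the only term in $\delta_\sigma\cL$ with $n$ derivatives of $\sigma$ is $-2(n-1)\sqrt{-g}\,b\,\Box^k\sigma$, so $b=0$. Flat conformal maps, followed by the rescaling that restores $\eta$, fix the background $(\eta,\chi_0)$ and act on $\delta\chi$ and $V_\mu$ by pull-back. Each term in the expansion of $\cL$ about this background commutes with them. The term linear in $V^\alpha$ is $c_\alpha\Box^{k-1}\partial\cdot V^\alpha$. Its adjoint is $-c_\alpha\partial^\mu\Box^{k-1}$, so Eq. (\ref{inv}) forces $c_\alpha=0$. The only term in $\delta_\sigma\cL$ with $n-1$ derivatives of $\sigma$ is now $-2(n-1)\sqrt{-g}\,h^\mu\nabla_\mu\Box^{k-1}\sigma$, so $h^\mu=0$.

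To determine $d$ and $d'$, we need the flat, conformally covariant densities $I(u,v)$ that are bilinear in two dimensionless scalars. This is a special case of a known classification \cite{CLY}, and we include a short derivation. On $u=e^{p\cdot x}$ and $v=e^{q\cdot x}$, the density is $S\,uv$, with $S$ a homogeneous polynomial of degree $k$ in $z_1=p^2$, $z_2=q^2$ and $z_3=(p+q)^2$. Special conformal invariance at $x=0$ says that $S$ is annihilated by
\be
2\,p^\mu\frac{\partial^2}{\partial p^\mu\partial p^\nu}-p_\nu\frac{\partial^2}{\partial p^\mu\partial p_\mu}+(p\rightarrow q).
\ee
By the chain rule and homogeneity, this takes the standard form \cite{BMS}
\be
4p_\nu(K_1-K_3)S+4q_\nu(K_2-K_3)S=0,\qquad K_a=z_a\frac{\partial^2}{\partial z_a^2}+(1-k)\frac{\partial}{\partial z_a}.
\ee
The three polynomials $K_aS$ thus have a common value $S'$, of degree $k-1$. The $K_a$ commute, and $K_az_a^j=j(j-k)z_a^{j-1}$. For $j_1+j_2+j_3=k-1$, it follows that
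\be
K_1^{j_1}K_2^{j_2}K_3^{j_3}S'=K_1^kS=0.
\ee
The left-hand side is a non-zero multiple of the coefficient of $z_1^{j_1}z_2^{j_2}z_3^{j_3}$ in $S'$. Hence $S'=0$, and $S$ is a combination of $z_1^k$, $z_2^k$ and $z_3^k$. If $I$ vanishes whenever $u$ or $v$ is constant, then for some constant $\gamma$,
\be
I(u,v)=\gamma\left[\Box^k(uv)-u\Box^kv-v\Box^ku\right],\qquad\int d^nx\,I=-2\gamma\int d^nx\,u\Box^kv,\label{bil}
\ee
the integral being taken for compact supports. The coefficient of $\partial^\mu u\,\partial_\mu\Box^{k-1}v$ in $I$ is $n\gamma$.

Apply this to the mixed second variation of $\cL$ in the directions $\delta\chi^j=u$ and $\delta\chi^i=v$. It vanishes on constants, since $A\equiv0$. Comparison with Eqs. (\ref{top}) and (\ref{G}) gives $d_{ij}=n\gamma$ and $G_{ij}=-2\gamma$, that is,
\be
d_{ij}=-k\,G_{ij}.\label{dG}
\ee
Finally, let $I'(V,v)$ be the mixed second variation in the directions $\delta V^\alpha=V$ and $\delta\chi^i=v$. By Lorentz invariance, its integral is a multiple of $\int v\,\Box^{k-1}\partial\cdot V$. By conformal invariance and Eq. (\ref{inv}), this multiple is zero. The density $I'(du,v)$ vanishes for constant $u$, and also for constant $v$, since $c_\alpha\equiv0$. It is therefore of the form (\ref{bil}) with $\gamma=0$, which gives $d'_{i\alpha}=0$.

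Only the term (\ref{dG}) remains in the bracket of Eq. (\ref{top}). If $G\equiv0$, the Lagrangian has order at most $n-2$, and (A) applies. Together with (B), this proves the following.

\medskip
\noindent{\bf (C)} {\it A polynomial theory in $n\geq3$ dimensions has a genuine Weyl symmetry if and only if $n$ is even and $G_{ij}\not\equiv0$.}
\medskip

The same reduction gives the genuine theory (\ref{model}) a strictly invariant Lagrangian of order $n-1$. The bound $n-2$ in (A) is thus sharp in every even dimension $n\geq4$.

\section*{Conclusions}
The massive photon theory has a non-zero Noether current but a fake Weyl symmetry, while the fourth-order scalar has a zero Noether current but a genuine one. Among polynomial theories, the deciding quantity is the kinetic matrix $G_{ij}$ of the dimensionless scalars, which fixes the improvement-independent relation (\ref{sum}). In particular, every parity-even polynomial theory of pure conformal gravity has a fake Weyl symmetry, in any dimension.

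These statements concern spacetime currents built from the dynamical fields and regular wherever the Lagrangian is. The obstruction can be evaded with extra structure, such as a background volume form \cite{AGL} or, for Eq. (\ref{charge}), the mean curvature of a chosen boundary surface. It can also be evaded by discarding the configurations on which a composite compensator vanishes, which include flat space with constant $\chi$. Fermions, gravitational Chern-Simons terms, and even-dimensional theories outside both (A) and the polynomial class have not been treated.

\end{document}
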